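\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\begin{document}

\begin{center}
{\bf On Nearly Endo-trivial Simple Modules and Control of Transfer}\\
\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent {\bf Introduction:} Let $k$ be an algebraically closed field of characteristic $p,$ and let $G$ be a finite group with an elementary Abelian subgroup $E$ of order $p^{2}.$ Navarro and Robinson [17] showed that if $G$ is $p$-solvable, then its simple endo-trivial modules have dimension $1,$ as conjectured by Carlson, Mazza and Th\'evenaz [6]. Their proof depends on the classification of finite simple groups. Here we strengthen their theorem in two directions.

For a $kG$-module $V$ and $X \leq E,$ let $n_{V}(X)$ be the number of indecomposable summands of ${\rm Res}^{G}_{X}(V)$ of dimension prime to $p,$ counted with multiplicity. The letter $B$ always stands for one of the $p+1$ subgroups of order $p$ of $E.$ Thus $n_{V}(B)$ counts the Jordan blocks of size less than $p$ of a generator of $B,$ and it equals $1$ when $V$ is endo-trivial.

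First, we prove \emph{without the classification} that if $V$ is simple and $n_{V}(B)=1$ for each $B,$ then every $p$-solvable normal subgroup of $G$ acts on $V$ as an Abelian group (Theorem 1). In particular $\dim V=1$ if $G$ is $p$-solvable. Secondly, we prove that every simple module of dimension prime to $p$ for a $p$-solvable group $G$ satisfies
$$\dim V \leq 2^{\sum_{B}(n_{V}(B)-1)},$$
and that $\dim V = n_{V}(E)^{-p}\prod_{B} n_{V}(B)$ when $V$ is primitive (Theorem 2). The theorem of [17] is the case in which the exponent is zero. Theorem 2 does use the classification, through the same fact as [17].

\medskip
The theorem of [17] was extended to characters with root of unity values on $p$-singular elements in [18], where the problem is restated in terms of Glauberman correspondents. Robinson [19] reduced the study of simple endo-trivial modules of arbitrary groups to quasi-simple groups, and his result contains the conclusion of Theorem 1 for endo-trivial $V.$ Quasi-simple groups are treated in [15] and [16]. All of this work uses the classification. Grodal [11] notes the dependence in the $p$-solvable case, and relates the step responsible for it to conjectures of Quillen and Aschbacher on $p$-subgroup complexes.

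\medskip
We replace that step by a transfer theorem at the primes $q \neq p$ (the Proposition below). For $q \geq 5$ it follows from Glauberman's theorem that $K_{\infty}$ controls transfer [8], so its content lies in the primes $2$ and $3.$ The one deep result we need for it is the local $C(G,T)$-theorem, in the classification-free form due to Bundy, Hebbinghaus and Stellmacher [5]. Some ideas are borrowed. Orderings by Thompson subgroups are used in a similar way by Henke [13], dihedral subgroups like those of Lemma 1 occur in [2], and the use of automorphisms of a Sylow subgroup comes from the theory of pushing up, as in [9]. The proof of Theorem 2 follows the Clifford-theoretic reductions of [17]; see [12] for earlier work on the degrees of Glauberman correspondents.

\medskip
All groups are finite, and standard facts on coprime action are used without comment. We begin with the configuration which obstructs control of transfer at the prime $2.$ Let $t$ be an involution in a $2$-group $Q,$ and put $R_{t}=C_{Q}(t).$ Suppose that $|N_{Q}(R_{t}):R_{t}|=2.$ The $Q$-conjugates of $t$ in $Z(R_{t})$ are then $t$ and $tz_{t},$ where $z_{t}$ is an involution central in $N_{Q}(R_{t}).$ The four-group $F_{t}=\langle t,z_{t}\rangle$ has centralizer $R_{t}$ and normalizer $N_{Q}(R_{t}).$ We call $t$ \emph{special} if, in addition, $z_{t}\notin\Phi(R_{t}).$ So $z_{t}$ is not a square in $R_{t},$ and is not in $R_{t}^{\prime}.$ A special involution remains special in every subgroup containing $N_{Q}(R_{t}).$

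\medskip
\noindent {\bf Lemma 1:} \emph{Let $t$ and $u$ be special involutions of a $2$-group $Q.$\\
i) The $C_{Q}(z_{t})$-class of $t$ is a coset $tC_{t},$ where $C_{t}$ is cyclic, contains $z_{t},$ and is inverted by $t.$ Thus $D_{t}=\langle t\rangle C_{t}$ is either $F_{t}$ or a non-Abelian dihedral group.\\
ii) If $z_{t}\neq z_{u},$ then $[t,u]=1.$\\
iii) If $\Gamma$ is a group of automorphisms of $Q$ of odd order, then $t$ has a conjugate $t_{1}$ in $Q$ with $F_{t_{1}}^{\gamma}\leq R_{t_{1}}$ for all $\gamma\in\Gamma.$}

\medskip
\noindent {\bf Proof:} Suppose for the moment that $z_{t}=z_{u}=z$ is central in $Q,$ and that i) is known for $t$ and $u.$ Then $C_{t},C_{u}\lhd Q,$ and the following hold.

(a) If $|C_{t}|\geq 4,$ then $u$ inverts the subgroup of order $4$ of $C_{t},$ as $z$ is not a square in $R_{u}.$ So in any case $C_{t}\cap R_{u}=\langle z\rangle,$ and likewise $C_{u}\cap R_{t}=\langle z\rangle.$

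(b) If $[t,u]=1,$ then $R_{t}=R_{u}.$ For $[R_{t},u]\leq C_{u}\cap R_{t}^{\prime}=1,$ and symmetrically.

(c) If $u$ commutes with no conjugate of $t,$ then $[t,u]$ generates $C_{t}.$ Indeed, write $C_{t}=\langle c\rangle,$ $t^{u}=tc^{b}$ and $c^{u}=c^{m},$ where $m\equiv -1$ (mod $4$) by (a). Then $u$ fixes $tc^{j}$ when $c^{b+(m-1)j}=1,$ and such a $j$ exists if $b$ is even.

\medskip
\noindent i) We may assume that $z_{t}\in Z(Q),$ and we use induction on $|Q|.$ The case $N_{Q}(R_{t})=Q$ is clear. Otherwise let $M$ be a maximal subgroup containing $N_{Q}(R_{t}),$ take $y\in Q\setminus M,$ and put $v=t^{y}.$ By induction, i) holds for $t$ and $v$ in $M$; say $t^{M}=tC.$ If $v$ commuted with $t^{x}$ for some $x\in M,$ then $yx^{-1}$ would normalize $R_{t}$ by (b), which is false. So $(tv)^{2}$ generates $C,$ by (c). The $2|C|$ elements of $t\langle tv\rangle$ are conjugate to $t$ or $v,$ and $|t^{Q}|=2|C|.$ Hence $t^{Q}=t\langle tv\rangle.$

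\medskip
\noindent ii) We use induction on $|Q|.$ First, $D_{t}$ commutes with $D_{t}^{g}$ whenever $z_{t}^{g}\neq z_{t}.$ For then $N_{Q}(R_{t})$ lies in a maximal subgroup of $Q,$ in which all $Q$-conjugates of $t$ are special, and induction applies. Let $W=\langle t^{Q}\rangle$ if $D_{t}=F_{t},$ and $W=\langle z_{t}^{Q}\rangle$ otherwise. Then $W$ is elementary Abelian and normal in $Q.$

The elements $[w,u],$ for $w\in W,$ form a normal subgroup $[W,u]$ of $R_{u}.$ If $1\neq[w,u]\in Z(R_{u}),$ then $u^{w}\in Z(R_{u}),$ so $[w,u]=z_{u}.$ As $z_{u}\notin R_{u}^{\prime},$ the normal subgroup $[W,u,R_{u}]$ of $R_{u}$ meets $Z(R_{u})$ trivially, and so is trivial. Therefore $[W,u]\leq\langle z_{u}\rangle.$

Suppose that $z_{t}^{u}\neq z_{t}.$ If $D_{t}=F_{t},$ then $u$ fixes some involution of $F_{t},$ necessarily $t$ or $tz_{t}.$ So $u\in R_{t},$ a contradiction. Otherwise take $c\in C_{t}$ of order $4.$ Then $z_{u}=z_{t}z_{t}^{u}$ is the square of $cc^{u}\in R_{u},$ again a contradiction. So $u$ fixes $z_{t},$ and likewise $t$ fixes $z_{u}.$ Now $[t,u]\in C_{t}\cap C_{u},$ which is trivial when $z_{t}\neq z_{u}.$

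\medskip
\noindent iii) Put $z=z_{t}$ and $Q_{0}=C_{Q}(z).$ We claim that the groups $R_{v},$ for $v$ special with $z_{v}=z,$ form at most two $Q_{0}$-classes. If $v_{1},v_{2},v_{3}$ gave three classes, then by (b) and (c) the commutators $[v_{i},v_{j}],$ $i\neq j,$ would all generate the same group $C=C_{v_{1}}.$ Put $x=v_{2}v_{3},$ so that $C=\langle x^{2}\rangle.$ Modulo $\langle x^{4}\rangle,$ both $v_{2}$ and $v_{3}$ send $v_{1}$ to $v_{1}x^{2}.$ So $[x,v_{1}]\in\langle x^{4}\rangle,$ and $v_{1}$ centralizes the subgroup of order $4$ of $\langle x\rangle.$ This makes $z$ a square in $R_{v_{1}},$ and the claim follows.

Having odd order, $C_{\Gamma}(z)$ therefore stabilizes the $Q_{0}$-class of $R_{t}.$ By Glauberman's lemma it fixes a member $R_{t_{1}}$ of that class. This deals with $\gamma\in C_{\Gamma}(z).$ For any other $\gamma,$ both $t_{1}^{\gamma}$ and $(t_{1}z)^{\gamma}$ commute with $t_{1},$ by ii).

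\medskip
Let a $2$-group $Q$ act faithfully on an elementary Abelian $2$-group $Y.$ An \emph{offender} is an elementary Abelian subgroup $A\neq 1$ of $Q$ with $|Y:C_{Y}(A)|\leq|A|.$ An offender of order $2$ is generated by a transvection $a,$ which has centre $[Y,a]$ and axis $C_{Y}(a).$ We recall three elementary facts. Transvections with a common centre or a common axis commute. The involutions in a four-group of transvections have a common centre or a common axis. If two transvections generate a non-Abelian $2$-group, then it is dihedral of order $8$ and its central involution is a transvection.

\medskip
\noindent {\bf Lemma 2:} \emph{Let $L$ act on an elementary Abelian $2$-group $Y,$ with a Sylow $2$-subgroup $Q$ acting faithfully. Let $t\in Q$ be special, and let $\rho\in N_{L}(R_{t})$ have odd order, with $[R_{t},\rho]=F_{t}.$ Suppose that $D_{t}\neq F_{t},$ and that $N_{Q}(R_{t})$ does not centralize $C_{Y}(R_{t}).$ Then every offender of least order in $Q$ lies in $R_{t}.$}

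\medskip
\noindent {\bf Proof:} Write $R,F,z$ for $R_{t},F_{t},z_{t}.$ Then $R=F\times C_{R}(\rho),$ and $\rho$ permutes the involutions of $F$ cyclically. Choose $t^{\prime}\in tC_{t}$ such that $c=tt^{\prime}$ has order $4.$ As $t^{\prime}$ is conjugate to $t$ in $C_{Q}(z),$ it satisfies the same hypotheses. The group $N=N_{Q}(F)=R\langle t^{\prime}\rangle$ normalizes $N_{D_{t}}(F)=\langle t,t^{\prime}\rangle,$ and hence $F_{t^{\prime}}.$ By symmetry $N=N_{Q}(F_{t^{\prime}}).$

We note that $z$ is not a transvection. Otherwise $F$ is a four-group of transvections, which all share the centre of $z$ or all share its axis. The conjugate $F_{t^{\prime}}$ has the same property, so $[t,t^{\prime}]=1,$ which is false.

Suppose that $a\in Q\setminus R$ is a transvection. If $a\in N,$ then $a$ acts non-trivially on $C_{Y}(R),$ so $t$ fixes its centre. Then $z=aa^{t}$ is a transvection, a contradiction. For the same reason, $N\setminus R_{t^{\prime}}$ contains no transvection. If $a\notin N$ and $z^{a}=z,$ then $aa^{t}=t^{a}t$ is an element of $C_{t}$ of order at least $4,$ and again $z$ is a transvection. If $z^{a}\neq z,$ then $D_{t}^{a}$ commutes with $D_{t},$ so $aa^{c}=(c^{-1})^{a}c$ has order $4$ and its square $zz^{a}$ is a transvection. As $z^{a}\in\Phi(R)\leq C_{R}(\rho),$ conjugation by a power of $\rho$ shows that $tz^{a}$ is a transvection. But it lies in $N\setminus R_{t^{\prime}}.$ Thus all transvections in $Q$ lie in $R.$

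Now let $A\not\leq R$ be an offender of least order, so $|A|\geq 4.$ A subgroup $A_{1}$ of index $2$ in $A$ is not an offender, so $C_{Y}(A_{1})=C_{Y}(A).$ If $A\leq N,$ this fails for $A_{1}=A\cap R.$ Hence $A_{0}=A\cap N$ is proper in $A.$ If some $b\in A_{0}$ centralized neither $t$ nor $t^{\prime},$ then $bc$ would be an element of $R$ with square $z.$ So, interchanging $t$ and $t^{\prime}$ if necessary, we may assume that $A_{0}\leq R.$

Choose $y\in C_{Y}(R)$ not fixed by $t^{\prime},$ and choose $A_{1}\geq A_{0}$ of index $2$ in $A.$ In additive notation, $\sum_{a\in A_{1}/A_{0}}y^{a}$ is fixed by $A_{1},$ and so by $A.$ Hence
$$\sum_{a\in A/A_{0}}y^{a}=0.$$
If $z^{a}\neq z,$ then $D_{t}\leq R^{a},$ so $D_{t}$ fixes $y^{a}.$ If $a\in C_{A}(z)\setminus A_{0},$ then $a$ inverts the element $tt^{a}$ of $C_{t},$ which has order at least $4,$ so $a$ inverts $c.$ It follows that $|C_{A}(z):A_{0}|\leq 2.$ Put $g=t^{\prime}$ if this index is $1,$ and otherwise put $g=t^{a}$ with $a\in C_{A}(z)\setminus A_{0}.$ In both cases $t^{\prime}\in\langle t,g\rangle,$ so $g$ moves $y.$ But $g$ fixes every other term of the sum, a contradiction.

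\medskip
Now let $q$ be any prime, let $Q$ be a Sylow $q$-subgroup of a group $H,$ and let $\mu$ be a complex linear character of $Q.$ We call $K\leq H$ \emph{good} if $\mu$ is trivial on $Q\cap K^{\prime},$ and \emph{bad} otherwise. Subgroups of good groups are good, and a good group which normalizes $U\leq Q\cap K$ fixes $\mu|_{U}.$ If $Q\cap K$ is a Sylow subgroup of $K,$ then $K$ is good precisely when $\mu|_{Q\cap K}$ extends to $K,$ and there is then a unique extension of $q$-power order.

\medskip
\noindent {\bf Lemma 3:} \emph{Let $K\leq H,$ and suppose that $T=Q\cap K$ is a Sylow $q$-subgroup of $K.$\\
i) If $N\lhd K,$ and both $N$ and $N_{K}(T\cap N)$ are good, then $K$ is good.\\
ii) If $X$ is a normal $q$-subgroup of $K,$ and $K$ fixes $\mu|_{X},$ then $\mu|_{X}$ extends to $K.$ Also, $T/X$ has a linear character $\bar{\mu}$ such that a group $K_{1}$ with $X\leq K_{1}\leq K$ is good precisely when $K_{1}/X$ is good for $\bar{\mu}.$}

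\medskip
\noindent {\bf Proof:} i) Take the extensions of $q$-power order to $N$ and to $N_{K}(T\cap N).$ By uniqueness, they agree on the intersection, and the first is invariant under $N_{K}(T\cap N).$ By the Frattini argument they combine to a linear character of $K.$

\noindent ii) Since $\mu|_{X}$ extends to $T,$ it extends to a linear character $\nu$ of $K,$ by 6.26 of [14]. Take $\bar{\mu}=\mu\nu^{-1}$ on $T.$

\medskip
For a $q$-group $S,$ put $\Omega(S)=\Omega_{1}(Z(S)).$ Let $\mathcal{A}(S)$ be the set of elementary Abelian subgroups of largest order $d(S),$ and put $J(S)=\langle\mathcal{A}(S)\rangle.$ Then $\Omega(S)\leq J(S).$ If $Y\lhd S$ is elementary Abelian and $A\in\mathcal{A}(S),$ then $C_{A}(Y)Y$ is elementary Abelian, so
$$|Y:C_{Y}(A)|\leq|A:C_{A}(Y)|,\eqno(*)$$
and equality forces $Y\leq J(S).$

\medskip
We use the following part of the local $C(G,T)$-theorem [5]. \emph{Let $K$ be a group with $C_{K}(O_{q}(K))\leq O_{q}(K)$ and Sylow $q$-subgroup $T.$ Let $C(K,T)$ be generated by the normalizers of the non-trivial characteristic subgroups of $T,$ and suppose that $C(K,T)\neq K.$ Then $K=C(K,T)K_{1}\cdots K_{r},$ where the ``blocks'' $K_{i}=O^{q}(K_{i})$ commute pairwise and are permuted by $K.$ For each $i,$ either $K_{i}/O_{q}(K_{i})\cong SL_{2}(q^{n})^{\prime},$ or $q=2$ and $K_{i}/O_{2}(K_{i})$ is an alternating group $A_{n}$ with $n\geq 3$ odd. Each non-central chief factor of $K_{i}$ in $O_{q}(K_{i})$ is a natural module, and for $q=2$ there is exactly one.} The natural module for $A_{n}$ consists of the subsets of even size of an $n$-set. We regard $SL_{2}(2)^{\prime}$ as $A_{3}.$

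\medskip
\noindent {\bf Lemma 4:} \emph{Let $T$ be a Sylow $q$-subgroup of $K,$ let $X=O_{q}(K)\geq C_{K}(X),$ and let $\mu$ be a linear character of $T.$ Suppose that the stabilizer $M$ of $\mu|_{X}$ is the unique maximal subgroup of $K$ containing $T,$ and that no characteristic subgroup of $T$ containing $\Omega(T)$ is normal in $K.$ Then $q=2,$ and $J=J(T)$ has a normal four-subgroup $F$ such that $\mu|_{F}\neq 1,$ the group $P=C_{J}(F)$ has index $2$ in $J,$ and $[P,\rho]=F$ for some $\rho\in N_{K}(P)$ of odd order.}

\medskip
\noindent {\bf Proof:} Let $C$ be the largest characteristic subgroup of $T$ which is normal in $K.$ We have $C_{T}(C)\not\leq X,$ since otherwise $C_{T}(C)=C_{X}(C)\lhd K,$ against the hypothesis. So $N_{K}(C_{T}(C))\leq M.$ The Frattini argument gives $C_{K}(C)\not\leq M,$ so $K=C_{K}(C)T,$ and $O^{q}(K)$ centralizes $C.$ Hence a $q^{\prime}$-element centralizing $X/C$ is trivial. Also $C(K/C,T/C)\leq M/C,$ by the choice of $C.$

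The theorem just quoted therefore gives a block of $K/C$ outside $M/C.$ Take its conjugates, and let $K_{1},\ldots,K_{r}$ be the groups obtained by applying $O^{q}$ to their preimages in $K.$ Then $K=\langle K_{1},\ldots,K_{r}\rangle T,$ so $T$ permutes the $K_{i}$ transitively and none lies in $M.$ Each $K_{i}$ is subnormal and centralizes $C,$ so its non-central composition factors on $X$ are as described in the theorem. Natural modules are self-dual, so the same is true of its action on the group $X^{*}$ of linear characters of $X.$ We write $X^{*}$ additively, and write $\mu$ for $\mu|_{X}.$

\medskip
Suppose that $q$ is odd. Let $N/X$ be generated by the central involutions of the groups $K_{i}X/X.$ Then $N\lhd K,$ and $NT\neq K$ because $NT$ has Abelian Sylow $2$-subgroups. So $N\leq M,$ and $N$ fixes every $K$-conjugate of $\mu.$ The central involution of $K_{1}X/X$ acts as $-1$ on a natural module. So $K_{1}$ has only central factors on the submodule generated by these conjugates. As $K_{1}=O^{q}(K_{1}),$ it fixes $\mu,$ a contradiction. Thus $q=2.$

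Suppose that the blocks are of type $SL_{2}(2^{n})$ with $n\geq 2.$ The normalizer of $T\cap\langle K_{1},\ldots,K_{r}\rangle X$ is proper and contains $T,$ so it lies in $M.$ Hence $M\cap K_{1}$ has odd index $m$ in $K_{1},$ and contains an element $h$ with no non-zero fixed vector on the natural module. Put $\nu=m\mu-\sum\mu^{g},$ the sum being over the $K_{1}$-orbit of $\mu.$ Then $\nu\in[X^{*},K_{1}],$ and $h$ fixes $\nu.$ The quotient of $[X^{*},K_{1}]$ by its $K_{1}$-fixed points is natural. So $K_{1}$ fixes $\nu,$ hence $m\mu,$ and hence $\mu,$ a contradiction.

\medskip
Thus $K_{i}X/X\cong A_{n}$ with $n$ odd. Since $\Omega(T)\leq\Omega(X)$ is not normal in $K,$ the one non-central factor of $K_{i}$ on $X$ lies in $\Omega(X).$ So $W_{i}=[X,K_{i}]\leq\Omega(X).$ The natural module is a summand of the permutation module, whose first cohomology group is ${\rm Hom}(A_{n-1},\mathbb{F}_{2})=0.$ Hence $W_{i}$ is itself natural. For $j\neq i$ we have $[W_{i},K_{j}]\leq W_{i}\cap C=1.$ So $W=W_{1}\times\cdots\times W_{r}$ is normal in $K,$ and $C_{K}(W)/X$ is a normal $2$-subgroup of $K/X,$ so is trivial. The normalizer of $A_{n}$ in $GL(W_{i})$ is $S_{n}.$ Therefore $K/X$ acts faithfully on a set $\Lambda$ which is divided into $r$ parts of size $n,$ and $W$ consists of the subsets meeting each part evenly.

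As $n$ is odd, there is a $T$-invariant set $\Lambda_{0}$ containing one point of each part. For $\omega\in\Lambda\setminus\Lambda_{0},$ let $\omega_{0}$ be the point of $\Lambda_{0}$ in the same part. The pairs $\{\omega,\omega_{0}\}$ form a basis of $W$ which is permuted by $T.$ If $A\in\mathcal{A}(T)$ has orbits of lengths $l_{j}$ on $\Lambda\setminus\Lambda_{0},$ then $(*)$ gives
$$|AX/X|\leq\prod l_{j}\leq\prod 2^{l_{j}-1}=|W:C_{W}(A)|\leq|AX/X|.$$
So equality holds throughout. Thus $W\leq J,$ and $JX/X$ is generated by transpositions. These are disjoint, lie within parts, and fix $\Lambda_{0}$ pointwise.

Since $K_{1}\not\leq M,$ we have $\mu|_{W}\neq 1,$ so $\mu$ is non-trivial on some basis vector $\{\omega,\omega_{0}\}.$ We claim that $J$ moves $\omega.$ Otherwise $J$ fixes a third point $\omega^{\prime\prime}$ of that part. An element $g$ inducing $(\omega,\omega_{0},\omega^{\prime\prime})$ then normalizes $JX,$ and so normalizes $J=J(JX).$ Thus $g\in N_{K}(J)\leq M,$ although $\{\omega,\omega_{0}\}\in[W,g].$ This proves the claim.

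So $JX/X$ contains a transposition $(\omega,\omega^{\prime}).$ Let $\rho\in K_{i}$ have odd order and induce $(\omega,\omega^{\prime},\omega_{0}),$ and put $F=[W,\rho]=[X,\rho].$ This is a four-group containing $\{\omega,\omega_{0}\},$ on which $J$ induces a group of order $2.$ The element $\rho$ centralizes $C_{JX}(F)/X,$ so $[C_{JX}(F),\rho]=F.$ As $F\leq P\leq C_{JX}(F),$ the result follows.

\medskip
We return to $H,$ $Q$ and $\mu.$ A subgroup of $Q$ is \emph{centric} if each of its $H$-conjugates in $Q$ contains its own centralizer in $Q.$ Overgroups in $Q$ of centric subgroups are centric, and $UC_{Q}(U)$ is centric if $N_{Q}(U)$ is a Sylow subgroup of $N_{H}(U).$ We use Alperin's fusion theorem (I.3.5 of [3]) in this form: if $S,S^{g}\leq Q,$ then conjugation by $g$ on $S$ is a composite of conjugations by elements of groups $N_{H}(S_{i}),$ where the $S_{i}$ are centric and contain the successive images of $S.$

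Put $j(S)=(d(S),|J(S)|).$ We order such pairs lexicographically, and write $S\prec S^{\prime}$ if $(j(S),|S|)$ precedes $(j(S^{\prime}),|S^{\prime}|).$ If $S<S^{\prime},$ then $S\prec S^{\prime}.$ If $S\leq Q$ and $J(S)\neq J(Q),$ then $j(N_{Q}(J(S)))>j(S),$ since otherwise $N_{Q}(J(S))$ would be proper and self-normalizing in $Q.$

\medskip
\noindent {\bf Lemma 5:} \emph{Suppose that $H$ is bad, but that $N_{H}(C)$ is good for every non-trivial characteristic subgroup $C$ of $Q.$ Then $q=2,$ and there are a special involution $t\in Q$ and an element $\rho\in N_{H}(R_{t})$ of odd order such that $[R_{t},\rho]=F_{t}$ and $\mu|_{F_{t}}\neq 1.$}

\medskip
\noindent {\bf Proof:} We use induction on $|H|.$ By the fusion theorem and the focal subgroup theorem, some centric subgroup $X$ has a bad normalizer. Choose $X$ so that first $T=N_{Q}(X)$ is maximal for $\prec,$ and then $|X|$ is maximal. Thus $N_{H}(U)$ is good whenever $X<U\lhd T.$

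If $S\succeq T$ and $S,S^{g}\leq Q,$ then $\mu(x^{g})=\mu(x)$ for all $x\in S.$ For each $S_{i}$ in the fusion theorem is either $Q$ or has $N_{Q}(S_{i})\succ T,$ so has a good normalizer. Hence any $U\leq Q$ with $N_{Q}(U)\succeq T$ can be conjugated so that $N_{Q}(U)$ becomes a Sylow subgroup of $N_{H}(U),$ by an element which carries the original $N_{Q}(U)$ into $Q$ and preserves $\mu$ on it. A bad normalizer remains bad in this process. In particular, $T$ is a Sylow subgroup of $L=N_{H}(X).$ We need three further consequences.

\medskip
(1) \emph{Let $U\leq Q$ with $N_{Q}(U)\succ T.$ Then $N_{H}(U)$ fixes $\mu|_{U}.$ If also $\Omega(S)\leq U$ for some centric $S\leq N_{Q}(U),$ then $N_{H}(U)$ is good.}

We may assume that $N_{Q}(U)$ is a Sylow subgroup of $N_{H}(U).$ Then $UC_{Q}(U)$ is centric and normal in $N_{Q}(U),$ so it has a good normalizer. The first claim follows by the Frattini argument applied to $C_{H}(U).$ In the second case $\Omega(Q)\leq\Omega(S)\leq U,$ so $C_{H}(U)$ is good, and Lemma 3 i) applies.

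\medskip
(2) \emph{If $C$ is characteristic in $T$ and contains $\Omega(T),$ then $N_{H}(C)$ is good.}

This is the hypothesis if $T=Q,$ and follows from (1) otherwise.

\medskip
(3) \emph{If $S,S^{g}\leq Q$ and $j(S)\geq j(T),$ then $\mu(x^{g})=\mu(x)$ for all $x\in S.$}

For each $S_{i}$ in the fusion theorem, either $J(S_{i})=J(Q)$ or $N_{Q}(J(S_{i}))\succ T.$ So $N_{H}(J(S_{i}))$ is good, by the hypothesis or by (1), and it contains $N_{H}(S_{i}).$

\medskip
We show next that $L$ does not fix $\mu|_{X}.$ Suppose that it does, and put $\bar{L}=L/X.$ For the character $\bar{\mu}$ of Lemma 3 ii), the group $\bar{L}$ is bad, while every non-trivial normal subgroup of $\bar{T}$ has a good normalizer. By induction $q=2,$ and there are $t\in\bar{T}$ and $\rho\in\bar{L}$ as in the statement. Since $F_{t}=[F_{t},\rho],$ every subgroup of $\bar{L}$ containing $F_{t}$ and $\rho$ is bad.

We check the hypotheses of Lemma 2 for $Y=\Omega(X).$ As $\Omega(T)\leq Y,$ the group $C_{L}(Y)$ is good by (2). So $N_{L}(C_{T}(Y))$ is bad by Lemma 3 i), which forces $C_{T}(Y)=X.$ Thus $\bar{T}$ is faithful on $Y.$ If $D_{t}=F_{t},$ then $\langle t^{\bar{T}}\rangle$ lies between $F_{t}$ and $R_{t}$ by Lemma 1, so it is normalized by $\rho,$ a contradiction. Finally, suppose that $s\in N_{\bar{T}}(R_{t})\setminus R_{t}$ centralizes $C_{Y}(R_{t}).$ Then so does $ss^{\rho},$ which acts on $F_{t}$ with order $3.$ As $\Omega(T)\leq C_{Y}(R_{t}),$ it follows that $C_{L}(\Omega(T))$ is bad, contrary to (2).

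By (2), $J(T)$ is not normal in $L,$ so $J(T)\not\leq X.$ Hence $\bar{T}$ contains offenders on $Y,$ by $(*).$ Those of least order lie in $R_{t}$ by Lemma 2, so $\rho$ permutes them. They therefore generate a non-trivial normal subgroup of $\bar{T}$ with a bad normalizer, a contradiction.

\medskip
So we may choose $K$ minimal such that $T\leq K\leq L$ and $K$ does not fix $\mu|_{X}.$ The choice of $X$ gives $O_{q}(K)=X.$ As $X$ is centric, $C_{K}(X)=Z(X)\times O$ for a normal $q^{\prime}$-subgroup $O$ of $K.$ By the Frattini argument and the minimality of $K,$ a subgroup of $T$ with normal image in $K/O$ is normal in $K.$ In view of (2), Lemma 4 applies to $K/O.$ Hence $q=2,$ and we obtain $F\lhd J=J(T),$ $P=C_{J}(F)$ and $\rho$ as there. By the Frattini argument we may take $\rho$ in $N_{K}(P).$

Any $U$ with $F\leq U\leq P$ is normalized by $\rho,$ and $\rho$ does not fix $\mu|_{U}.$ So $U$ is not characteristic in $Q,$ and $N_{Q}(U)\not\succ T$ by (1). If $J=J(Q),$ it follows that some image of $F$ under ${\rm Aut}(Q)$ is not in $P.$ If $J\neq J(Q),$ then $N_{Q}(J)\succ T,$ so some $N_{Q}(J)$-conjugate of $F$ is not in $P.$ In either case $J$ has a normal four-subgroup $F_{1}$ with $[F,F_{1}]\neq 1.$

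Then $D=FF_{1}$ is dihedral of order $8,$ with centre $\langle z\rangle=[J,D],$ so $J=DC_{J}(D).$ Since $P=F\times C_{P}(\rho),$ we have $z\notin\Phi(P).$ Hence $C_{J}(D)=\langle z\rangle\times J_{0}$ for some $J_{0},$ and
$$J=D\times J_{0},\qquad P=F\times J_{0}.$$
In particular $J(P)=P$ and $d(P)=d(J).$ Take $s\in F_{1}\setminus F,$ so that $J=P\langle s\rangle$ and $[P,s]=\langle z\rangle.$ By (3), we may conjugate $F,P,J,s$ and $\rho$ simultaneously so that $S=N_{Q}(P)$ is a Sylow subgroup of $N=N_{H}(P),$ keeping $J\leq S$ and $\mu|_{F}\neq 1.$ By (1) we have $S\not\succ T,$ so $J(S)=J.$

\medskip
We claim that $F\lhd N.$ The element $s$ acts on $Y=\Omega(P)$ as a transvection with centre $\langle z\rangle.$ Given $g\in N,$ the transvection $s^{g}$ fixes some involution of $F.$ So $s^{h}$ fixes $z,$ where $h=g\rho^{i}$ for a suitable $i.$ Then $s$ and $s^{h}$ generate a $2$-group on $Y.$ Since $J$ is weakly closed in $S,$ its image $\langle s\rangle$ in $N/C_{N}(Y)$ is weakly closed in the image of $S.$ Hence $s$ and $s^{h}$ act identically on $Y.$ So $z^{h}=z,$ and $z^{g}\in F.$ Thus $F=\langle z^{N}\rangle,$ as claimed.

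Put $R=C_{S}(F),$ which has index $2$ in $S$ and is a Sylow subgroup of $C_{N}(F).$ By the Frattini argument, some $g\in N_{N}(R)$ acts on $F$ as $\rho$ does. Since $[R,s]\leq R\cap J=P,$ both $s$ and $s^{g}$ centralize $R/P$ and $P/F,$ while $ss^{g}$ acts on $F$ with order $3.$ So the odd part $\rho_{1}$ of $ss^{g}$ satisfies $[R,\rho_{1}]=F.$ In particular $z\notin\Phi(R).$ Moreover $J(R)=P,$ so $N_{Q}(R)=S.$ For $t\in F\setminus\langle z\rangle$ we have $C_{S}(t)=R,$ so $R$ is self-normalizing in $C_{Q}(t),$ and $R=C_{Q}(t).$ Thus $t$ is special with $F_{t}=F,$ and $t,\rho_{1}$ are as required.

\medskip
\noindent {\bf Proposition:} \emph{Let $Q$ be a Sylow $q$-subgroup of a group $H,$ and let $\Gamma$ be a group of automorphisms of $Q,$ of odd order if $q=2.$ Then $Q\cap H^{\prime}$ is generated by the subgroups $Q\cap N_{H}(U)^{\prime},$ where $U$ runs through the non-trivial $\Gamma$-invariant subgroups of $Q.$}

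\medskip
\noindent {\bf Proof:} These subgroups include $Q^{\prime}.$ So if the result is false, there is a linear character $\mu$ of $Q$ for which $H$ is bad and all the groups $N_{H}(U)$ are good. Then $q=2,$ and we have $t$ and $\rho$ as in Lemma 5. By Lemma 1 iii), after conjugation in $Q$ the $\Gamma$-invariant group $U=\langle F_{t}^{\Gamma}\rangle$ lies between $F_{t}$ and $R_{t}.$ Then $\rho$ normalizes $U,$ so $F_{t}\leq N_{H}(U)^{\prime}$ and $N_{H}(U)$ is bad, a contradiction.

\medskip
\noindent {\bf Remark:} For odd $q,$ including $q=3,$ we may take $\Gamma={\rm Aut}(Q).$ For $q=2$ we may not, as $H=A_{6}$ shows.

\medskip
\noindent {\bf Corollary:} \emph{Let $E$ act on a $p^{\prime}$-group $H,$ and let $\lambda$ be a linear character of $C_{H}(E)$ which extends to $C_{H}(B)$ for each $B.$ Then $\lambda$ extends to an $E$-invariant linear character of $H.$}

\medskip
\noindent {\bf Proof:} If $K\leq H$ is $E$-invariant, then $K/K^{\prime}$ is the direct product of $[K/K^{\prime},E]$ and the image of $C_{K}(E).$ So if $\lambda|_{C_{K}(E)}$ extends to $K,$ it has a unique $E$-invariant extension $\lambda_{K},$ which has the same order. These extensions are compatible with restriction. By induction on $|H|,$ we may assume that $\lambda_{K}$ exists for all proper $E$-invariant $K.$ We may also assume that $\lambda\neq 1$ has order a power of a prime $q.$

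Let $N$ be a proper $E$-invariant normal subgroup, and let $g\in C_{H}(B).$ The $B$-invariant linear characters $\lambda_{N}$ and $\lambda_{N}^{g}$ both agree with $\lambda_{C_{H}(B)}$ on $C_{N}(B),$ so they are equal. As the groups $C_{H}(B)$ generate $H,$ it follows that $\lambda_{N}$ is $H$-invariant. If $H$ is a $q$-group, take $N$ maximal. Then $E$ is irreducible on $H/N,$ so $H=NC_{H}(B)$ for some $B,$ and $\lambda_{N}$ and $\lambda_{C_{H}(B)}$ combine to give the extension.

Otherwise let $Q<H$ be an $E$-invariant Sylow $q$-subgroup, and put $\mu=\lambda_{Q}$ and $N=O_{q}(H).$ Suppose that $N\neq 1.$ By Lemma 3 ii), $\lambda_{N}$ extends to a linear character $\nu$ of $H,$ which we may take to be $E$-invariant. The characters $\lambda\nu^{-1}$ and $\lambda_{C_{H}(B)}\nu^{-1}$ may be viewed as characters of $C_{H/N}(E)$ and $C_{H/N}(B),$ and induction applied to $H/N$ finishes this case.

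Suppose that $N=1.$ For each non-trivial $E$-invariant $U\leq Q,$ the group $N_{H}(U)$ is proper and $E$-invariant, so it is good. If $q=2,$ then $|E|$ is odd. By the Proposition, $H$ is good, so $\mu$ has an extension to $H$ of $q$-power order. This agrees with $\lambda$ on the Sylow subgroup $C_{Q}(E)$ of $C_{H}(E),$ and so on all of $C_{H}(E).$

\medskip
If $E$ acts on a $p^{\prime}$-group $H,$ if $\theta\in{\rm Irr}(H)$ is $E$-invariant, and if $X\leq E,$ we write $\theta_{X}\in{\rm Irr}(C_{H}(X))$ for the Glauberman correspondent of $\theta$ (Chapter 13 of [14]). The next Lemma collects known facts which connect these characters with the numbers $n_{V}(X).$

\medskip
\noindent {\bf Lemma 6:} \emph{Let $U$ be a $kHE$-module whose restriction to the normal $p^{\prime}$-subgroup $H$ is simple, with character $\theta,$ and let $X\leq E.$\\
i) ${\rm End}_{k}(U)$ has an $E$-stable basis, and $X$ fixes exactly $n_{U}(X)^{2}$ of its members.\\
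ii) $n_{U}(X)=\theta_{X}(1).$\\
iii) $n_{U\otimes W}(X)=n_{U}(X)n_{W}(X)$ for every $kE$-module $W.$}

\medskip
\noindent {\bf Proof:} Let $e_{\theta}$ be the block idempotent of $\theta.$ Then ${\rm End}_{k}(U)\cong kHe_{\theta}$ is a summand of the permutation $kE$-module $kH,$ so it is a permutation module. Thus $U$ is an endo-permutation $kX$-module of dimension prime to $p.$ By Dade [7], its indecomposable summands of dimension prime to $p$ are all isomorphic, say to $U_{0},$ and the square of their number is the dimension of the Brauer quotient of ${\rm End}_{k}(U)$ at $X.$ This gives i). The Brauer homomorphism sends $e_{\theta}$ to $e_{\theta_{X}}$ (Alperin [1]), so that quotient is $kC_{H}(X)e_{\theta_{X}},$ which gives ii).

By Benson and Carlson [4], the modules all of whose summands have dimension divisible by $p$ form a tensor ideal. Modulo this ideal $U_{0}\otimes U_{0}^{*}$ is trivial, so tensoring with $U_{0}$ permutes the indecomposable $kX$-modules of dimension prime to $p.$ This gives iii).

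\medskip
\noindent {\bf Theorem 1:} \emph{Let $G$ be a finite group with an elementary Abelian subgroup $E$ of order $p^{2}.$ Let $V$ be a simple $kG$-module on which each non-identity element of $E$ has exactly one Jordan block of size less than $p.$ Then every $p$-solvable normal subgroup of $G$ acts on $V$ as an Abelian group. In particular, if $G$ is $p$-solvable, then $\dim V=1.$}

\medskip
\noindent {\bf Proof:} If some $B$ acts trivially, then $\dim V=1.$ So we may assume that $V$ is faithful, and then $O_{p}(G)=1.$ Put $H=O_{p^{\prime}}(G).$ Since $\dim V$ is prime to $p,$ so are the number and the common dimension of the homogeneous components of ${\rm Res}^{G}_{H}(V).$ Hence $E$ stabilizes a component $V_{1}.$ As a $kHE$-module, $V_{1}\cong U\otimes W,$ where $H$ acts irreducibly on $U,$ say with character $\theta,$ and trivially on $W.$ By Lemma 6,
$$1\leq\theta_{B}(1)n_{W}(B)=n_{V_{1}}(B)\leq n_{V}(B)=1.$$
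So each $\theta_{B}$ is linear. The Glauberman correspondence is transitive, and on linear characters it is restriction, so each $\theta_{B}$ extends $\theta_{E}.$ By the Corollary, $\theta_{E}$ extends to an $E$-invariant linear character of $H.$ That character has correspondent $\theta_{E},$ so it is $\theta.$ Hence $H$ acts by scalars on every component, and is Abelian.

The orbits of $O_{p^{\prime},p}(G)$ on the components have a common length, which is a power of $p$ dividing their number. So this group stabilizes each component, and therefore centralizes $H.$ As $O_{p}(G)=1,$ we obtain $O_{p^{\prime},p}(G)=H.$ Thus $H$ is the largest $p$-solvable normal subgroup of $G.$

\medskip
The classification has not been used so far. For the last result we need its consequence that ${\rm Out}(S)$ has cyclic Sylow $p$-subgroups when $S$ is a simple $p^{\prime}$-group (7.1.2 of [10]). We also need the Brauer--Wielandt formula [20], which says that $|H||C_{H}(E)|^{p}=\prod_{B}|C_{H}(B)|$ whenever $E$ acts on a $p^{\prime}$-group $H.$ If $K\leq H$ is $E$-invariant, then $X\leq E$ fixes $f(X)=|C_{H}(X):C_{K}(X)|$ cosets of $K,$ so
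$$f(1)f(E)^{p}=\prod_{B}f(B).\eqno(**)$$

\medskip
\noindent {\bf Theorem 2:} \emph{Let $G$ be a $p$-solvable group with an elementary Abelian subgroup $E$ of order $p^{2},$ and let $V$ be a simple $kG$-module of dimension prime to $p.$\\
i) If $V$ is primitive, or if $G=O_{p^{\prime}}(G)E,$ then $\dim V\cdot n_{V}(E)^{p}=\prod_{B}n_{V}(B).$\\
ii) In all cases, $\dim V\leq 2^{\sum_{B}(n_{V}(B)-1)}.$}

\medskip
\noindent {\bf Proof:} We use induction on $\dim V,$ and then on $|G|.$ All the numbers $n_{V}(X)$ are positive, and $n\leq 2^{n-1},$ so the equation in i) implies ii). If some $B$ acts trivially, then $n_{V}(B)=\dim V,$ the other $p$ factors equal $n_{V}(E),$ and the equation holds. So we may assume that $V$ is faithful. Then $O_{p}(G)=1$ and $\dim V>1.$ Put $H=O_{p^{\prime}}(G).$

Suppose that $V={\rm Ind}_{M}^{G}(W)$ with $M$ maximal in $G.$ The index is prime to $p,$ so we may assume that $E\leq M.$ Let $f(X)$ be the number of cosets of $M$ fixed by $X\leq E.$ Modulo the core of $M,$ a minimal normal subgroup of $G$ is a transitive $p^{\prime}$-group, so $(**)$ holds, and $|G:M|\leq\prod_{B}f(B).$ In the Mackey formula for ${\rm Res}^{G}_{X}(V),$ each fixed coset contributes at least $1$ to $n_{V}(X),$ and the other orbits contribute nothing. So $n_{V}(B)\geq n_{W}(B)+f(B)-1,$ and ii) follows by induction. If $G=HE,$ then each fixed coset contains an element of $C_{H}(X).$ So $n_{V}(X)=f(X)n_{W}(X),$ and i) follows from $(**)$ and induction.

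\medskip
It remains to prove i) for primitive $V.$ Put $Z=Z(G),$ a $p^{\prime}$-group. As $O_{p}(G)=1$ and $G\neq H,$ we have $Z<H.$ Let $N/Z$ be a minimal normal subgroup of $G/Z$ inside $H/Z.$ By Clifford theory, $V\cong U\otimes W$ over a central extension of $G$ by a $p^{\prime}$-group, where the preimage of $N$ is irreducible on $U$ and acts by scalars on $W.$ Both factors are simple and primitive, and $\dim U>1$ since $N$ is not central. If $\dim W>1,$ then i) holds for $U$ and $W$ by induction, and for $V$ by Lemma 6 iii). So we may assume that $N$ is irreducible on $V,$ and then, by induction, that $G=NE.$

By Schur's Lemma $E$ is faithful on $N,$ and so on $N/Z.$ Since $E$ has no faithful irreducible module, $N/Z$ is not Abelian. So $N$ is the central product of $Z$ with components $N_{1},\ldots,N_{m},$ which $E$ permutes transitively. The stabilizer $E_{0}$ of $N_{1}$ is proper in $E,$ by the fact quoted from [10].

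The algebra ${\rm End}_{k}(V)$ is the tensor product of the images of the algebras $kN_{i}.$ Take an $E_{0}$-stable basis of the first image, and let $e(X_{0})^{2}$ be the number of its members fixed by $X_{0}\leq E_{0}.$ Translating this basis to the other factors and taking products gives an $E$-stable basis of ${\rm End}_{k}(V).$ Counting its fixed points, we obtain from Lemma 6 i) that
$$n_{V}(X)=e(X\cap E_{0})^{|E:XE_{0}|}.$$
If $E_{0}=1,$ both sides of i) equal $e(1)^{p^{2}+p}.$ If $|E_{0}|=p,$ both sides equal $e(1)^{p}e(E_{0})^{p}.$ This completes the proof.

\medskip
\noindent {\bf Remark:} The bound in ii) has to be exponential. Let $p=2,$ let $S$ be the $l$-fold iterated wreath product of $S_{3},$ and let $V$ be the natural monomial module for the solvable group $C_{3}\wr S.$ It is simple of dimension $3^{l}.$ For $l\geq 2,$ build an $E$-set of size $3^{l}$ from one point by adjoining, for $i=0,\ldots,l-1,$ the set induced from a $B$-set of size $3^{i}$ with a single fixed point. This embeds $E$ in $S,$ and each step adds $2$ to $\sum_{B}n_{V}(B).$ So $\sum_{B}(n_{V}(B)-1)=2l.$

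\medskip
\begin{center}
{\bf REFERENCES}
\end{center}

\noindent [1] J. L. Alperin, \emph{The main problem of block theory}, in Proceedings of the Conference on Finite Groups (Park City, 1975), Academic Press, 1976, 341--356.

\smallskip
\noindent [2] K. K. S. Andersen, B. Oliver and J. Ventura, \emph{Fusion systems and amalgams}, Math. Z. 274 (2013), 1119--1154.

\smallskip
\noindent [3] M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, Cambridge University Press, 2011.

\smallskip
\noindent [4] D. J. Benson and J. F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra 104 (1986), 329--350.

\smallskip
\noindent [5] D. Bundy, N. Hebbinghaus and B. Stellmacher, \emph{The local $C(G,T)$ theorem}, J. Algebra 300 (2006), 741--789.

\smallskip
\noindent [6] J. F. Carlson, N. Mazza and J. Th\'evenaz, \emph{Endotrivial modules for $p$-solvable groups}, Trans. Amer. Math. Soc. 363 (2011), 4979--4996.

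\smallskip
\noindent [7] E. C. Dade, \emph{Endo-permutation modules over $p$-groups, I}, Ann. of Math. 107 (1978), 459--494.

\smallskip
\noindent [8] G. Glauberman, \emph{Global and local properties of finite groups}, in Finite simple groups (Oxford, 1969), Academic Press, 1971, 1--64.

\smallskip
\noindent [9] G. Glauberman and R. Niles, \emph{A pair of characteristic subgroups for pushing-up in finite groups}, Proc. London Math. Soc. 46 (1983), 411--453.

\smallskip
\noindent [10] D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, AMS, Providence, 1998.

\smallskip
\noindent [11] J. Grodal, \emph{Endotrivial modules for finite groups via homotopy theory}, J. Amer. Math. Soc. 36 (2023), 177--250.

\smallskip
\noindent [12] B. Hartley and A. Turull, \emph{On characters of coprime operator groups and the Glauberman character correspondence}, J. Reine Angew. Math. 451 (1994), 175--219.

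\smallskip
\noindent [13] E. Henke, \emph{Minimal fusion systems with a unique maximal parabolic}, arXiv:1007.2159.

\smallskip
\noindent [14] I. M. Isaacs, \emph{Character theory of finite groups}, AMS Chelsea, Providence, 2006.

\smallskip
\noindent [15] C. Lassueur and G. Malle, \emph{Simple endotrivial modules for linear, unitary and exceptional groups}, arXiv:1501.00400.

\smallskip
\noindent [16] C. Lassueur, G. Malle and E. Schulte, \emph{Simple endotrivial modules for quasi-simple groups}, arXiv:1305.3466.

\smallskip
\noindent [17] G. Navarro and G. R. Robinson, \emph{On endo-trivial modules for $p$-solvable groups}, arXiv:1007.3442.

\smallskip
\noindent [18] G. Navarro and G. R. Robinson, \emph{Irreducible characters taking root of unity values on $p$-singular elements}, arXiv:1012.2018.

\smallskip
\noindent [19] G. R. Robinson, \emph{On simple endotrivial modules}, arXiv:1007.4963.

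\smallskip
\noindent [20] H. Wielandt, \emph{Beziehungen zwischen den Fixpunktzahlen von Automorphismengruppen einer endlichen Gruppe}, Math. Z. 73 (1960), 146--158.

\end{document}
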